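\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\integer}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{graph}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2}\ }

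\begin{document}

\title[Rigidity of arithmetic subgroups]
{On rigidity of arithmetic subgroups of split unipotent groups in
positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma$ be an $S$-arithmetic lattice in a split unipotent group~$G$
over a global field of characteristic $p>0$. We show that every virtual
automorphism of~$\Gamma$ virtually extends to~$G$, modulo compact central
subgroups. These subgroups cannot always be taken finite, even in
dimension two. They can be omitted if $G$ has a positive grading, or
comes from a Lie algebra of nilpotence class less than~$p$. This extends
theorems of Lifschitz and Witte on Heisenberg groups and a family of
two-dimensional groups. We also settle the case of characteristic two
that was left open in their description of the automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

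Informally, a lattice is automorphism rigid when all of its symmetries
come from the group that contains it. In positive characteristic one has
to disregard finite index, and we do so in the same way as Lifschitz and
Witte~\cite{LW}.

\begin{defn}[{\cite[\S1]{LW}}]
Let $G$ and $H$ be topological groups.
\begin{itemize}
\item By a \emph{lattice} in~$G$ we mean a discrete, cocompact subgroup.
\item An isomorphism of topological groups between finite-index, open
subgroups of $G$ and~$H$ is called a \emph{virtual isomorphism}, or a
\emph{virtual automorphism} when $G=H$.
\item A homomorphism \emph{virtually extends} a homomorphism~$\lambda$
defined on a lattice if the two agree on a finite-index subgroup of that
lattice.
\item We call a lattice in~$G$ \emph{automorphism rigid} when each of its
virtual automorphisms is virtually extended by one of~$G$.
\end{itemize}
\end{defn}

The model for our results is the following classical theorem.

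\begin{thm}[{Malcev \cite{Malcev}, \cite[Thm.~2.11]{Raghunathan}}]
Every isomorphism between lattices in $1$-connected, nilpotent real Lie
groups extends to an isomorphism of the Lie groups.
\end{thm}

In positive characteristic, an analogue has been known for a few specific
groups.

\begin{defn}[{\cite[\S1]{LW}}] \label{G2defn}
Let $q>1$ and $r>1$ be powers of a prime~$p$. Put $F=\F_q((t))$ and
$F^-=\F_q[t^{-1}]$.
\begin{itemize}
\item $G_2$ is the set $F\times F$, with the product
$(y,z)(y',z')=(y+y',\,z+z'+y^ry')$. Its arithmetic lattices are the
subgroups commensurable with $F^-\times F^-$.
\item A \emph{standard} automorphism of~$G_2$ is one of the form
$$\phi_{\tau,a}(y,z)=\bigl(a\,\tau(y),\,a^{r+1}\tau(z)\bigr),$$
where $a\in\F_q(t)^\times$, and $\tau$ is a continuous automorphism of
the field~$F$ with $\tau(F^-)=F^-$. (Thus $\tau$ preserves $\F_q$, and
$\tau(t^{-1})=\alpha t^{-1}+\beta$ with $\alpha\in\F_q^\times$ and
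$\beta\in\F_q$.)
\end{itemize}
\end{defn}

\begin{thm}[Lifschitz--Witte \cite{LW}] \label{LWthm}
If $r>2$, then each virtual automorphism of an arithmetic lattice
in~$G_2$ is virtually the product of a standard automorphism and a
homomorphism into the center, and the lattice is automorphism rigid.
\end{thm}

The same paper proves automorphism rigidity for abelian groups and, when
$p>2$, for Heisenberg groups and an inseparable variant~$H_p$. It leaves
open the case $r=2$, and suggests that arithmetic lattices in unipotent
groups may be automorphism rigid under mild conditions. We know of no
later progress on either problem. Here we treat all split unipotent
groups, of any dimension and nilpotence class, in every positive
characteristic.

\begin{defn} \label{pairdefn}
Let $k$ be a global field of characteristic~$p$, let $S$ be a finite,
nonempty set of places of~$k$, and let $\cO_S$ be the ring of
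$S$-integers. A unipotent $k$-group~$\G$ is \emph{split} if it has a
central series of $k$-subgroups whose successive quotients are
$k$-isomorphic to the additive group. We say that $(G,\Gamma)$ is a
\emph{split arithmetic pair} if, for some such $k$, $S$, and~$\G$,
\begin{itemize}
\item $G=\prod_{v\in S}\G(k_v)$, and
\item $\Gamma$ is a subgroup of~$G$ commensurable with $\G(\cO_S)$.
\end{itemize}
Then $\Gamma$ is a lattice in~$G$.
\end{defn}

\begin{thm} \label{main}
Let
\begin{itemize}
\item $(G,\Gamma_G)$ and $(H,\Gamma_H)$ be split arithmetic pairs of
characteristic~$p$, possibly over different fields; and
\item $\lambda\colon\Gamma_G\to\Gamma_H$ be an isomorphism.
\end{itemize}
Then there exist
\begin{itemize}
\item compact central subgroups $C_G$ of~$G$ and $C_H$ of~$H$,
\item a virtual isomorphism $\Lambda$ from $G/C_G$ to $H/C_H$, and
\item a finite-index subgroup $\Gamma'$ of~$\Gamma_G$,
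\end{itemize}
such that $\Lambda(\gamma C_G)=\lambda(\gamma)C_H$, for all
$\gamma\in\Gamma'$.
\end{thm}

Neither the compact subgroups nor the word ``split'' can be removed. In
particular, the literal analogue of Malcev's Theorem is false.

\begin{prop} \label{sharp}
Let $p$ be any prime.
\begin{enumerate}
\item There is a split arithmetic pair $(G,\Gamma)$, with $\dim\G=2$, and
a virtual automorphism of~$\Gamma$, for which the group $C_H$ of
Theorem~\ref{main} must be infinite. Hence $\Gamma$ is not automorphism
rigid.
\item There is an arithmetic lattice in a smooth, connected, nonsplit
unipotent group of dimension three, with an automorphism that does not
virtually extend to a virtual isomorphism modulo any compact normal
subgroups.
\end{enumerate}
\end{prop}

On the other hand, the compact subgroups are not needed for the unipotent
groups that occur most often.

\begin{defn}
Let $G$ be as in Definition~\ref{pairdefn}.
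\begin{itemize}
\item $G$ is \emph{contractible} if, for each $v\in S$, there is a
$k_v$-morphism $\mathbb A^1\times\G\to\G$, $(s,x)\mapsto\delta_s(x)$,
such that every $\delta_s$ is an endomorphism, $\delta_0$ is trivial, and
$\delta_1=\Id$. For example, this holds if $\G$ is positively graded,
that is, if the multiplicative group acts on it with positive weights.
\item $G$ is a \emph{Lazard group} if, for each $v\in S$, the group $\G$
is $k_v$-isomorphic to a nilpotent Lie algebra of class less than~$p$,
equipped with the Campbell--Hausdorff product.
\end{itemize}
\end{defn}

\begin{thm} \label{exact}
Let $(G,\Gamma)$ be a split arithmetic pair. If $G$ is contractible, or
is a Lazard group, then $\Gamma$ is automorphism rigid.
\end{thm}

\begin{cor} \label{examples}
In every positive characteristic, arithmetic lattices are automorphism
rigid
\begin{itemize}
\item in the unipotent radical of any parabolic $k$-subgroup of a
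connected, reductive $k$-group; and
\item in $G_2$, for every~$r$.
\end{itemize}
\end{cor}

Heisenberg groups and the groups $H_p$ are positively graded, so they are
covered as well. The explicit description in Theorem~\ref{LWthm} also
holds without exception.

\begin{thm} \label{autG2}
Let $\lambda$ be a virtual automorphism of an arithmetic lattice~$\Gamma$
in~$G_2$, where $r\ge2$. Then there exist
\begin{itemize}
\item a standard automorphism $\phi_{\tau,a}$,
\item a subgroup $\Gamma'$ of finite index in~$\Gamma$, and
\item a homomorphism $\zeta$ from $\Gamma'$ to the center of~$\Gamma$,
\end{itemize}
such that $\lambda=\phi_{\tau,a}\cdot\zeta$ on~$\Gamma'$.
\end{thm}

These results rest on a superrigidity theorem, in which nothing is
assumed about the image.

\begin{thm} \label{super}
Let
\begin{itemize}
\item $(G,\Gamma)$ be a split arithmetic pair of characteristic~$p$;
\item $L$ be a local field of characteristic~$p$;
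\item $\rho\colon\Gamma\to\GL(N,L)$ be any homomorphism; and
\item $H$ be the Zariski closure of $\rho(\Gamma)$ in $\GL(N,L)$.
\end{itemize}
Then there exist a compact subgroup $C$ of~$H$, a finite-index, open
subgroup $G'$ of~$G$, and a continuous homomorphism
$\Lambda\colon G'\to N_H(C)/C$, such that $\Lambda(\gamma)=\rho(\gamma)C$
for all $\gamma$ in a finite-index subgroup of~$\Gamma$.
\end{thm}

Theorems~\ref{main} and~\ref{super} are proved in
Section~\ref{SplitSection}, Theorem~\ref{exact} and
Corollary~\ref{examples} in Section~\ref{ExactSection},
Theorem~\ref{autG2} in Section~\ref{G2Section}, and
Proposition~\ref{sharp} in Section~\ref{ExampleSection}.

\begin{rem}
A smooth, connected unipotent $k$-group is split exactly when its
arithmetic subgroups are Zariski dense, because the quotient by the
maximal split subgroup has compact groups of $k_v$-points (see
\cite[App.~B]{CGP} and \cite[Ch.~VI]{Oesterle}). Thus, our hypothesis
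restores a property that is automatic in Malcev's setting. We do not
treat nonarithmetic lattices, and we do not claim that the conditions of
Theorem~\ref{exact} are necessary.
\end{rem}

\begin{rem}
In characteristic zero, superrigidity theorems for solvable groups are
due to Witte \cite{Witte} and Morris--Studenmund \cite{MS}. We borrow
from that subject the plan of enlarging the graph of~$\rho$ to a group in
which it is cocompact. The use of ring homomorphisms into
finite-dimensional algebras to describe abstract homomorphisms goes back
to Borel and Tits \cite{BT}. See Rapinchuk \cite{Rapinchuk} for Chevalley
groups over rings, and Tatsuno \cite{Tatsuno} for automorphisms of
certain two-step nilpotent groups over fields. Studenmund
\cite{Studenmund} shows that the virtual automorphisms of a solvable
arithmetic group of positive characteristic need not form a linear group.
\end{rem}

\section{Arithmetic subgroups of split unipotent groups}
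\label{SplitSection}

Given $k$ and~$S$, the Riemann--Roch Theorem provides $T\in k$ whose set
of poles is~$S$. Then $\cO_S$ is the integral closure of $\F_p[T]$, and
$k\otimes_{\F_p(T)}\F_p((T^{-1}))=\prod_{v\in S}k_v$. Restriction of
scalars to $\F_p(T)$ preserves split groups, contractible groups, and
Lazard groups. Therefore, there is no loss of generality in the following
conventions.

\begin{notation} \label{setup}
Except in Section~\ref{G2Section}, we use this notation.
\begin{itemize}
\item $A=\F_p[T]$ and $F=\F_p((T^{-1}))$.
\item $\G$ is a split unipotent $\F_p(T)$-group of dimension $n\ge1$, and
$G=\G(F)$.
\item We identify $\G$ with affine $n$-space (see
\cite[Ch.~14]{Springer}), in such a way that $e=0$ and
$$(xy)_i=x_i+y_i+q_i(x_1,\ldots,x_{i-1},y_1,\ldots,y_{i-1}).$$
All monomials of $q_i$ have degree at least two, so, after rescaling the
coordinates, their coefficients are in~$A$. For every commutative
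$A$-algebra~$\cA$, we obtain a group $\G(\cA)=\cA^n$ of exponent
dividing~$p^n$. For $u\in A$ and $x\in\cA^n$, the expression $ux$ means
scalar multiplication.
\item $\Gamma_0=\G(A)$. This is an arithmetic lattice in~$G$ (cf.\
\cite[\S I.3.1]{Margulis}).
\item $[x,y]=xyx^{-1}y^{-1}$, and $D$ is the closure of $[G,G]$.
\item $L$ is a local field of characteristic~$p$, with
uniformizer~$\varpi$.
\item $U_N$ is the group of upper unitriangular $N\times N$ matrices.
When convenient, we regard $\G$ as a Zariski closed subgroup of such a
group.
\item $\pi$ denotes the projection of a product onto its first factor.
\end{itemize}
\end{notation}

All of our locally compact groups are second countable, so a continuous
homomorphism with open image is an open map. By Kolchin's Theorem, a
subgroup of $\GL(N,L)$ of $p$-power exponent is conjugate into $U_N(L)$.
Note also that a bounded subset of $U_N(L)$ generates a bounded subgroup.

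\begin{defn}
Let $\Gamma$ be a lattice in a locally compact group~$M$, and let $\rho$
be a homomorphism from $\Gamma$ to a locally compact group~$H$. A
\emph{hull} of~$\rho$ is a closed subgroup $R$ of $M\times H$ that
contains $\gr(\rho)$ as a lattice.
\end{defn}

A hull is the product of $\gr(\rho)$ and a compact set, so the projection
$\pi\colon R\to M$ is proper. The graph of a continuous homomorphism
$M\to H$ that extends~$\rho$ is an example of a hull.

\begin{lem} \label{unique}
Let $\Gamma$ be a lattice in~$M$, and let $R$ and $R'$ be hulls of a
homomorphism $\rho\colon\Gamma\to G$, such that $\rho(\Gamma)Z(G)$ is
cocompact in~$G$. If $(x,h)\in R$ and $(x,h')\in R'$, then
$h^{-1}h'\in Z(G)$. In particular, the kernel of $\pi|_R$ is central in
$M\times G$.
\end{lem}

\begin{proof}
Let $\Theta$ be the set of all such elements $h^{-1}h'$. Multiplying both
pairs on the left by an element of $\gr(\rho)$ does not change
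$h^{-1}h'$, and can be used to move $x$ into a fixed compact set. So
$\Theta$ is bounded, by properness. Multiplying on the right shows that
$\rho(\Gamma)$ normalizes~$\Theta$. Hence, for $c\in\Theta$, the
polynomial map $g\mapsto gcg^{-1}$ is bounded on $G=F^n$, and is
therefore constant.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{super}}]
We may assume $\Gamma\subset\Gamma_0$. Theorem~\ref{hull} below provides
a hull $R\subset G\times H$, such that $G'=\pi(R)$ is open and of finite
index. The kernel $C$ of $\pi|_R$ is compact, and we let $\Lambda$ be the
composition $G'\cong R/C\to N_H(C)/C$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Let $\pi_H$ be the projection of $G\times H$ onto~$H$. After passing to
finite-index subgroups, we may apply Theorem~\ref{hull} to both $\lambda$
and~$\lambda^{-1}$. Up to the order of the factors, a hull of $\lambda$
is the same thing as a hull of~$\lambda^{-1}$. Thus, we obtain hulls $R$
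and $R'$ of~$\lambda$, such that $\pi(R)$ and $\pi_H(R')$ are open.

The subgroup $R'\cap\pi^{-1}(\pi(R))$ is open in~$R'$, so its image
in~$H$ is open. By Lemma~\ref{unique}, this image lies in
$\pi_H(R)\,Z(H)$. Hence the natural homomorphism $R\times Z(H)\to H$ is
an open map. Let $Z_0$ be a compact, open subgroup of $Z(H)$, and put
$R''=R\,(\{e\}\times Z_0)$. This is a hull of~$\lambda$ whose projections
to $G$ and~$H$ are both open. They contain lattices, so they have finite
index. The groups $C_G=R''\cap G$ and $C_H=R''\cap H$ are compact, and
are central by Lemma~\ref{unique}. Then $R''/(C_G\times C_H)$ is the
graph of the desired virtual isomorphism.
\end{proof}

\subsection{Using commutators to construct a hull}
The homomorphism $\rho$ need not be given by any kind of formula, as one
sees when $G$ is abelian. However, we will show that $\rho([x,y])$ always
is.

\begin{defn}
Let $\cA$ be a commutative topological ring. (The ring $A$ is discrete.)
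A function $f\colon\cA^m\to L$ is a \emph{twisted polynomial} if
$f=P\circ\iota$, where
\begin{itemize}
\item $\iota$ is a continuous, unital ring homomorphism from $\cA$ to a
finite-dimensional commutative $L$-algebra~$E$, applied to each
coordinate; and
\item $P$ is a polynomial function on the $L$-vector space~$E^m$.
\end{itemize}
We write $\cT(\cA^m)$ for the set of these functions. A map with values
in vectors or matrices is a twisted polynomial if each of its entries is.
\end{defn}

By taking products of algebras~$E$, we see that $\cT(\cA^m)$ is an
$L$-algebra, and that $\cT(\cA^{m+m'})=\cT(\cA^m)\otimes_L\cT(\cA^{m'})$.
Twisted polynomials are preserved by substituting polynomials with
coefficients in~$\cA$ for the variables.

\begin{thm} \label{hull}
Let $\Gamma$ have finite index in~$\Gamma_0$, let
$\rho\colon\Gamma\to\GL(N,L)$ be a homomorphism, and let $H$ be the
Zariski closure of its image. Then there exist
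\begin{itemize}
\item a hull $R\subset G\times H$ of~$\rho$,
\item a closed subgroup $R_1$ of~$R$, such that $\pi(R_1)$ is open and of
finite index in~$G$, and
\item a twisted polynomial $\Phi\colon G\times G\to H$,
\end{itemize}
such that the map $\Psi(x,y)=\bigl([x,y],\Phi(x,y)\bigr)$ satisfies
\begin{enumerate}
\item $\Psi(x,y)\in R$, $\Psi(y,x)=\Psi(x,y)^{-1}$, and $\Psi(e,y)=e$,
for all $x,y\in G$; and
\item $[z,z']=\Psi\bigl(\pi(z),\pi(z')\bigr)$, for all $z,z'\in R_1$.
\end{enumerate}
\end{thm}

Here is the plan of the proof. Every monomial of $[x,y]$ involves both
$x$ and~$y$, so scaling $x$ is related to scaling~$y$. This gives a
recurrence for $\rho([x,y])$ (Proposition~\ref{recurrence}), which
replaces the identity $[ux,y]=[x,uy]$ used for Heisenberg groups
in~\cite{LW}. Since $\rho([x,y])$ is also a finite sum of products of a
function of~$x$ and a function of~$y$, the recurrence forces it to be a
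twisted polynomial (Proposition~\ref{twisted}). This splits into a
bounded factor and a factor that extends continuously to $G\times G$.
Lemma~\ref{lifting} then lifts an open subgroup of~$G$ to $G\times H$,
and Lemma~\ref{cocompact} keeps the commutators of these lifts within a
bounded distance of $\gr(\rho)$.

\begin{notation}
Let $V$ be a vector space over~$\F_p$. For $f\colon V\to L$, put
$\Delta_hf(x)=f(x+h)-f(x)$. We say $\deg f\le d$ if every product of
$d+1$ of the operators $\Delta_h$ annihilates~$f$.
\end{notation}

We recall some elementary facts. Having chosen a basis of~$V$, we may
write any~$f$ uniquely as a (possibly infinite) linear combination of
monomials in the coordinates, with all exponents less than~$p$. Then
$\deg f\le d$ if and only if all of these monomials have degree at
most~$d$. In this case, $f$ is a constant plus a finite sum of functions
$P(x,\ldots,x)$ with $P$ multiadditive. Furthermore,
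$$f^{(d)}(h_1,\ldots,h_d)=\Delta_{h_1}\cdots\Delta_{h_d}f$$
is symmetric and multiadditive, and vanishes when $p$ of its arguments
are equal (because $\Delta_h^p=0$). Finally,
$\deg(fg)\le\deg f+\deg g$.

The next proof uses polynomial mappings in the sense of Leibman
\cite{Leibman}.

\begin{lem} \label{finitedegree}
Let $\cA$ be $A$ or~$F$. The entries of any homomorphism
$\rho\colon\G(\cA)\to\GL(N,L)$ have finite degree on the additive
group~$\cA^n$.
\end{lem}

\begin{proof}
For a map $\phi$ from $\cA^n$ to a group, put
$\partial_h\phi(x)=\phi(x)^{-1}\phi(x+h)$. Suppose
$\phi\colon\cA^n\to\G(\cA)$ is given by polynomials of degree $\le d$,
and its first $i-1$ coordinates vanish. Then $\partial_h\phi$ is given by
polynomials of degree bounded in terms of $d$ and~$\G$, its first $i-1$
coordinates vanish, and its $i$th coordinate is $\Delta_h\phi_i$. So
$d+1$ such operations annihilate the $i$th coordinate. It follows that
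there is some~$m$, such that every product of $m$ operators $\partial_h$
sends the identity map of $\G(\cA)$ to the trivial map. The same is then
true with $\rho$ in place of the identity map.

We may assume that $\rho$ has values in $U_N(L)$. For any
$\psi\colon\cA^n\to U_N(L)$, we have
$$\Delta_h\psi_{ij}=\sum_{i\le l<j}\psi_{il}\,(\partial_h\psi)_{lj}.$$
By induction on $m$ and $j-i$, this shows that if all $m$-fold products
make $\psi$ trivial, then $\deg\psi_{ij}$ is bounded in terms of $m$ and
$j-i$.
\end{proof}

\begin{lem} \label{integral}
For positive integers $j_1,\ldots,j_d$, the ring $\F_p[X_1,\ldots,X_d]$
is integral over the subring generated by the elements
$u(X_1)^{j_1}\cdots u(X_d)^{j_d}$, for $u\in A$.
\end{lem}

\begin{proof}
The integral closure is an intersection of valuation rings. So let $\nu$
be a valuation of $\F_p(X_1,\ldots,X_d)$ that is negative on some~$X_l$;
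we must show it is negative on one of the given elements. For each $l$
with $\nu(X_l)\ge0$, the set $\{\,u\mid\nu(u(X_l))>0\,\}$ is a prime
ideal of~$A$. Choose an irreducible $u$ outside these finitely many
ideals. Then $\nu(u(X_l))\le0$ for all~$l$, with strict inequality when
$\nu(X_l)<0$.
\end{proof}

\begin{prop} \label{recurrence}
Let $\cA$ be $A$ or~$F$, let $\rho\colon\G(\cA)\to\GL(N,L)$ be a
homomorphism, and put $\Phi(x,y)=\rho([x,y])$. For each $u\in A$, there
is an identity
\begin{equation} \label{rec}
\Phi(u^mx,y)=\sum_{i=0}^{m-1}\sum_{v\in A}c_{i,v}\,\Phi(u^ix,vy)
\qquad(x,y\in\cA^n),
\end{equation}
where $c_{i,v}\in\F_p$, and only finitely many $c_{i,v}$ are nonzero.
\end{prop}

\begin{proof}
Since $[x,0]=[0,y]=0$, we may write $[x,y]$ as a finite sum of vectors
$b_{ij}(x,y)$, where $b_{ij}$ is a polynomial map of bidegree $(i,j)$,
and $i,j\ge1$. By Lemma~\ref{finitedegree}, $\Phi$ is a constant plus a
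finite sum of terms
$$P\bigl(b_{i_1j_1}(x,y),\ldots,b_{i_dj_d}(x,y)\bigr),$$
with $P$ multiadditive.

Let $\Omega$ be the monoid algebra over $\F_p$ of the multiplicative
monoid of~$A$, with basis $\{\,[v]\mid v\in A\,\}$. The polynomial ring
$\Omega[Y]$ acts on functions of $(x,y)$, by $Yf(x,y)=f(ux,y)$ and
$[v]f(x,y)=f(x,vy)$. Let $X_l$ act on multiadditive maps by multiplying
the $l$th argument by~$T$. The effect of an element of $\Omega[Y]$ on the
displayed term is to apply to~$P$ its image under the homomorphism
$$\Omega[Y]\to\F_p[X_1,\ldots,X_d],\qquad
Y\mapsto\prod_l u(X_l)^{i_l},\qquad[v]\mapsto\prod_l v(X_l)^{j_l}.$$
By Lemma~\ref{integral}, the kernel contains a monic polynomial in~$Y$.
The product of these polynomials, one for each term, and of $Y-1$ is a
monic polynomial that annihilates~$\Phi$.
\end{proof}

\begin{cor} \label{containsD}
If $G'$ is a finite-index, open subgroup of~$G$, then $G'$ contains~$D$,
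and $[G',G']$ is dense in~$D$.
\end{cor}

\begin{proof}
Let $\rho$ be the permutation representation of $G$ on $G/G'$, and take
$u=T$ in~\eqref{rec}. Setting $x=0$ shows that $\sum c_{i,v}=1$. Fix
$x\in G$. Because $\ker\rho$ is open and normal, we have
$\Phi(T^jx,y)=\Id$ for all~$y$, whenever $j$ is sufficiently negative.
By~\eqref{rec} and induction, this holds for every~$j$. So $G'\supset D$.

The closure of $[G',G']$ is the intersection of the kernels of the
continuous characters of~$G'$. These kernels are open and of finite
index, because $G'$ has finite exponent. So each of them contains~$D$.
\end{proof}

\begin{prop} \label{twisted}
For every homomorphism $\rho\colon\Gamma_0\to\GL(N,L)$, the map
$\Phi(x,y)=\rho([x,y])$ is a twisted polynomial on $A^n\times A^n$.
\end{prop}

\begin{proof}
Let $\cP$ be the algebra of functions $A^n\to L$ of finite degree. For
$u\in A$, make $\cP$ an $L[Y]$-module by $Yf(x)=f(ux)$, and let $\cP_u$
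be its torsion submodule.

\step{1}{We have $\bigcap_{u\in A}\cP_u=\cT(A^n)$.}
The inclusion $\supset$ holds because the polynomials of bounded degree
on~$E^n$ form a finite-dimensional space. For the reverse inclusion, let
$f$ belong to every~$\cP_u$. We use induction on $d=\deg f$, and may
assume $d\ge1$.

Let $\omega=f^{(d)}$. The ring $L[X_1,\ldots,X_d]$ acts on multiadditive
maps as in the proof of Proposition~\ref{recurrence}; let $J$ be the
annihilator of~$\omega$. Replacing $f(x)$ by $f(ux)$ multiplies $\omega$
by $u(X_1)\cdots u(X_d)$, so each of these products is algebraic
over~$L$, modulo~$J$. By Lemma~\ref{integral}, there is a monic
$g\in L[X]$ with $g(X_1)\in J$. By symmetry, $g(X_l)\in J$ for all~$l$.
Let $E=L[X]/(g)$, and define $\iota\colon A\to E$ by $\iota(T)=X$. The
$L$-multilinear extension of~$\omega$ to $(L\otimes_{\F_p}A)^n$ factors
through a symmetric form $\bar\omega$ on~$E^n$.

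Choose an $L$-basis $e_1,e_2,\ldots$ of $E^n$ inside $\iota(A^n)$, with
coordinates $z_1,z_2,\ldots$. For a multi-index $\alpha$ of total
degree~$d$, let $\omega_\alpha$ be the value of $\bar\omega$ when each
$e_i$ occurs $\alpha_i$ times as an argument. This is $0$ if some
$\alpha_i\ge p$. Therefore, the polynomial
$$P=\sum_{\text{all }\alpha_i<p}\frac{\omega_\alpha}{\alpha!}\,z^\alpha$$
satisfies $P^{(d)}=\bar\omega$, as one checks on basis vectors. So
$f-P\circ\iota$ has degree less than~$d$. It lies in every $\cP_u$, so
the induction hypothesis applies.

\step{2}{Completion of the proof.}
Let $\phi$ be an entry of~$\Phi$. From the formula
$\Phi(x,y)=\rho(x)\rho(y)\rho(x)^{-1}\rho(y)^{-1}$ and
Lemma~\ref{finitedegree}, we have $\phi\in\cP\otimes_L\cP$.

Every finitely generated $L[Y]$-submodule of $\cP/\cP_u$ is free. By
looking at leading terms, we conclude that a monic polynomial in~$Y$,
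whose coefficients are operators on the second factor, acts injectively
on $(\cP/\cP_u)\otimes\cP$. Thus, \eqref{rec} implies
$\phi\in\cP_u\otimes\cP$. This holds for every~$u$, so
$\phi\in\cT(A^n)\otimes\cP$ by Step~1. The argument is symmetric in $x$
and~$y$, so $\phi\in\cT(A^n)\otimes\cT(A^n)$.
\end{proof}

\begin{defn}
Any $L$-valued function $f$ can be written uniquely as
$f=\sum_{i=0}^{p-1}\varpi^if_i^p$, with $L$-valued functions~$f_i$. We
call these the \emph{components} of~$f$.
\end{defn}

Components depend additively on~$f$, and are continuous if $f$ is. The
components of $fg$ are linear combinations of the products~$f_ig_j$.

\begin{lem} \label{basic}
Let $f\in\cT(\cA^m)$.
\begin{enumerate}
\item The components of $f$ belong to $\cT(\cA^m)$.
\item If $\cA=F$ and $f(0)=0$, then there is an identity
$f(x)=\sum_{i=1}^lc_if(T^ix)$, with $c_i\in L$ and $|c_i|<1$.
\item If $\cA=F$ and $\{\,f(T^jx)\mid j\ge0\,\}$ is bounded, then
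$f(x)=f(0)$. In particular, every bounded twisted polynomial on $F^m$ is
constant.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f=P\circ\iota$.

(1) Regard $E$ and $L$ as vector spaces over the subfield $L^p$. Then $P$
is a polynomial map over~$L^p$, so $P=\sum\varpi^iP_i$, with polynomial
functions $P_i\colon E^n\to L^p$. Identifying $L^p$ with $L$ by taking
$p$th roots gives $E$ a new structure of finite-dimensional $L$-algebra,
for which each $P_i^{1/p}$ is a polynomial function.

(2) Let $\mathcal V$ be the space of polynomials on $E^m$ of degree at
most $\deg P$, without constant term. The operator
$\eta Q(z)=Q(\iota(T)^{-1}z)$ on~$\mathcal V$ is invertible, and
$\eta^j\to0$, because $\iota$ is continuous. So the nonleading
coefficients of its characteristic polynomial have absolute value less
than~$1$. Now apply the Cayley--Hamilton Theorem.

(3) We may assume $f(0)=0$. By (2) and the ultrametric inequality, the
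supremum of $|f(T^jx)|$, over $j\ge0$, is at most $\max|c_i|$ times
itself.
\end{proof}

\begin{lem} \label{cocompact}
Let $\psi\colon F^m\to U_N(L)$ be a twisted polynomial, with
$\psi(0)=\Id$. There is a compact set $K$, such that
$\langle\psi(F^m)\rangle\subset\langle\psi(A^m)\rangle\,K$.
\end{lem}

\begin{proof}
Choose $\iota$ and $\mathcal V$ as in the preceding proof, large enough
for all entries of $\psi-\Id$. Let $W$ be the dual of~$\mathcal V$, and
let $\nu(x)\in W$ be evaluation at $\iota(x)$. Then
\begin{itemize}
\item $\psi=\Id+\ell\circ\nu$, for a linear map $\ell$ from $W$ to the
strictly upper triangular matrices; and
\item $\nu(Tx)=\xi\nu(x)$, for some $\xi\in\GL(W)$ with $\xi^{-j}\to0$.
\end{itemize}
Let $\mathcal U=1+W+\cdots+W^{\otimes(N-1)}$, a group of units in the
tensor algebra of~$W$ modulo terms of degree $\ge N$. Then $\ell$ induces
a continuous homomorphism $\mathcal U\to U_N(L)$ that takes $1+\nu(x)$ to
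$\psi(x)$, and $\xi$ induces an automorphism of~$\mathcal U$.

Let $\Sigma=\langle1+\nu(A^m)\rangle$, so $\xi(\Sigma)\subset\Sigma$, and
let $\hat\Sigma$ be the closure of $\bigcup_{j\ge0}\xi^{-j}(\Sigma)$.
This group is $\xi$-invariant. It contains $1+\nu(F^m)$, because
$\F_p[T,T^{-1}]$ is dense in~$F$. Let $U$ be a compact, open subgroup
of~$\hat\Sigma$. The open sets $\xi^{-j}(\Sigma)U$ increase and
cover~$\hat\Sigma$, so $\xi(U)\subset\xi^{-l}(\Sigma)U$ for some~$l$.
Hence
$$\xi^{j+1}(U)\subset\Sigma\,\xi^j(U)\qquad\text{for all $j\ge l$.}$$
Since $\hat\Sigma=\bigcup_{j\ge l}\xi^j(U)$, this implies
$\hat\Sigma=\Sigma\,\xi^l(U)$. Let $K$ be the image of $\xi^l(U)$.
\end{proof}

A surjection of algebraic groups need not be open on $L$-points, because
of inseparability. The purpose of components is to remove this
difficulty.

\begin{lem} \label{lifting}
Let $\Gamma$ be a lattice in a locally compact group $M$ of $p$-power
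exponent, and let $\rho\colon\Gamma\to U_N(L)$ be a homomorphism. Let
$\cB$ be a unital $L$-algebra of continuous functions $M\to L$, such that
\begin{enumerate}
\item[(a)] for each $f\in\cB$, the function $f(xy)$ belongs to
$\cB\otimes\cB$;
\item[(b)] $\cB$ contains the components of each of its elements; and
\item[(c)] no nonzero, bounded element of $\cB$ vanishes on~$\Gamma$.
\end{enumerate}
Let $\tilde M\subset M\times U_N(L)$ be the set of common zeros of the
functions in $\cB\otimes L[U_N]$ that vanish on $\gr(\rho)$. Then
\begin{enumerate}
\item no nonzero element of $\cB$ vanishes on~$\Gamma$; and
\item $\tilde M$ is a closed subgroup, and $\pi(\tilde M)$ is open
in~$M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $f\neq0$ vanishes on~$\Gamma$. By~(a), its right
$\Gamma$-translates span a finite-dimensional subspace of~$\cB$. By
Kolchin's Theorem, this subspace contains a nonzero $\Gamma$-invariant
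function. That function is bounded and vanishes on~$\Gamma$,
contradicting~(c).

(2) Since inversion in $M$ is a power map, (a) implies that $\cB$ is a
Hopf algebra. By~(1), we may regard it as a Hopf subalgebra of the
algebra $\cC$ of functions on~$\Gamma$ generated by $\cB$ and the entries
of~$\rho$. Then $\tilde M$ is the fiber product of $M$ and
$(\Spec\cC)(L)$ over $(\Spec\cB)(L)$, so it is a group. It is obviously
closed. We will use the theorem that a commutative Hopf algebra over a
field is faithfully flat over every Hopf subalgebra
\cite[\S14.1]{Waterhouse}.

We claim that the kernel $\mathbb K\subset U_N$ of $\Spec\cC\to\Spec\cB$
is smooth. Let a bar denote extension of scalars to the algebraic closure
of~$L$, and let $\mathfrak m$ be the augmentation ideal of~$\bar\cB$. We
must show that $\bar\cC/\mathfrak m\bar\cC$ is reduced. The algebra
$\bar\cC$ is reduced, since it consists of functions on~$\Gamma$. By~(b),
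every element of $\bar\cB$ is a $p$th power in~$\bar\cB$. In particular,
$\bar\cB$ lies in the Hopf subalgebra
$\cC'=\{\,c^p\mid c\in\bar\cC\,\}$. If $f^p\in\mathfrak m\bar\cC$, then
faithful flatness gives
$f^p\in\mathfrak m\bar\cC\cap\cC'=\mathfrak m\cC'$. So
$f^p=\sum b_i^pc_i^p$, with $b_i\in\mathfrak m$ and $c_i\in\bar\cC$.
Therefore $f=\sum b_ic_i\in\mathfrak m\bar\cC$, which proves the claim.

Now $\cB$ is the directed union of its finitely generated Hopf
subalgebras~$\cB_0$. Let $\cC_0$ be generated by $\cB_0$ and the entries
of~$\rho$. The kernels of the maps $\Spec\cC_0\to\Spec\cB_0$ form a
decreasing family of closed subschemes of~$U_N$, with
intersection~$\mathbb K$. So we may choose $\cB_0$ for which the kernel
is~$\mathbb K$. Then
$$\Spec\cC\longrightarrow\Spec\cB\times_{\Spec\cB_0}\Spec\cC_0$$
is a morphism of $\mathbb K$-torsors over $\Spec\cB$, and is therefore an
isomorphism. Also, $\Spec\cC_0\to\Spec\cB_0$ is smooth, so, by the
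Implicit Function Theorem, its image on $L$-points is open. The group
$\pi(\tilde M)$ is the inverse image of this open set under the
continuous map $M\to(\Spec\cB_0)(L)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{hull}}]
\step{1}{We may assume $\Gamma=\Gamma_0$.}
Let $\rho'$ be the representation of $\Gamma_0$ induced from~$\rho$, and
suppose $R'$, $R_1'$, and $\Phi'$ have been found for~$\rho'$. Let $H'$
and $H''$ be the Zariski closures of $\rho'(\Gamma_0)$ and
$\rho'(\Gamma)$. As an algebraic group, $H'$ is a finite disjoint union
of cosets of~$H''$, so the characteristic function of $H''$ is a
polynomial on~$H'$. Its composition with $\Phi'$ is constant, by
Lemma~\ref{basic}(3), so $\Phi'$ has values in~$H''$.

Since $\rho$ is a subrepresentation of $\rho'|_\Gamma$, restriction to an
invariant subspace gives an algebraic homomorphism $H''\to H$. Let
$\Phi$, $R$, and $R_1$ be the images of $\Phi'$, $R'\cap(G\times H'')$,
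and $R_1'\cap(G\times H'')$. The two intersections are open and of finite
index in $R'$ and~$R_1'$, and their images are closed, because
$\pi|_{R'}$ is proper. So all of the required properties are inherited.

\medskip
We now assume $\Gamma=\Gamma_0$ and $H\subset U_N(L)$.

\step{2}{Construction of a group $\tilde M$ containing the graph.}
By Proposition~\ref{twisted}, the map $\Phi(x,y)=\rho([x,y])$ is a
polynomial in $\iota(x)$ and $\iota(y)$, for some $\iota\colon A\to E$.
Write $E=E_\infty\times E_0$, where the eigenvalues of multiplication by
$\iota(T)$ have absolute value $>1$ on $E_\infty$, and $\le1$ on~$E_0$.
The map $A\to E_\infty$ extends continuously to~$F$, and the closure
$\cO$ of the image of $A$ in $E_0$ is a compact ring. Put
$$\cA=F\times\cO,\qquad B=\G(\cO),\qquad M=\G(\cA)=G\times B.$$
Then $\Gamma$ is a lattice in~$M$, its projection to $B$ is dense, and
$\Phi$ extends to a twisted polynomial on $M\times M$.

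The algebra $\cB=\cT(\cA^n)$ satisfies (a) and~(b) of
Lemma~\ref{lifting}. It also satisfies~(c): a bounded element is
independent of the variable in~$G$, by Lemma~\ref{basic}(3), and $\Gamma$
is dense in~$B$. Let $\tilde M$ be the resulting group. It lies in
$M\times H$, and contains the graph $\tilde\Gamma$ of~$\rho$.

By Lemma~\ref{lifting}(1), applied to one variable at a time, an identity
between twisted polynomials holds on~$M$ if it holds on~$\Gamma$. Thus,
\eqref{rec} holds on $M\times M$. Moreover, for all $x,y,z\in M$, the
element $\Psi(x,y)=([x,y],\Phi(x,y))$ belongs to~$\tilde M$, and
\begin{equation} \label{identities}
\begin{gathered}
\Psi(e,y)=e,\qquad\Psi(y,x)=\Psi(x,y)^{-1},\\
\Psi(xy,z)=\Psi(xyx^{-1},xzx^{-1})\,\Psi(x,z).
\end{gathered}
\end{equation}
Likewise, the definition of~$\tilde M$, applied to one variable at a
time, gives
\begin{equation} \label{commM}
[z,z']=\Psi\bigl(\pi(z),\pi(z')\bigr)
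\qquad\text{for all $z,z'\in\tilde M$.}
\end{equation}

\step{3}{For $g,g'\in G$ and $b,b'\in B$, the elements $\Psi(g,g')$ and
$\Psi(b,b')$ commute, and their product is $\Psi(gb,g'b')$.}
The coefficients in~\eqref{rec} lie in~$\F_p$, and $vB\subset B$ for
$v\in A$. Taking $u=T$, we see by induction and the ultrametric
inequality that $\Phi(T^jg,b)$ is bounded, as $j\ge0$ and $b\in B$ vary.
So Lemma~\ref{basic}(3) gives $\Phi(g,b)=\Phi(e,b)=\Id$. Thus
$\Psi(g,b)=e$.

Now \eqref{identities} yields $\Psi(bg,g')=\Psi(g,g')$ and
$\Psi(bg,b')=\Psi(b,b')$, and, by inversion, the corresponding formulas
in the second variable. Another application of \eqref{identities} gives
$\Psi(bg,b'g')=\Psi(g,g')\Psi(b,b')$. By~\eqref{commM}, the commutator of
the two factors is $\Psi([g,g'],[b,b'])=e$.

\step{4}{Completion of the proof.}
Let $D_\infty=\langle\Psi(G\times G)\rangle$ and
$D_0=\langle\Psi(B\times B)\rangle$. The group $D_0$ is relatively
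compact. By Step~3 and~\eqref{commM}, the product $D_\infty D_0$ is a
subgroup of $\tilde M$ that contains $[\tilde M,\tilde M]$.

Step~3 also shows that the group generated by the elements $\Psi(g,g')$,
with $g,g'\in A^n\subset G$, lies in $\tilde\Gamma D_0$. A continuous
embedding of $F$ in~$L$ identifies $G\times H$ with a closed subgroup of
a unitriangular group over~$L$, so Lemma~\ref{cocompact} applies to
$\Psi|_{G\times G}$. We conclude that
$D_\infty D_0\subset\tilde\Gamma K$, for some compact set~$K$.

Let $U$ be a compact, open subgroup of~$\tilde M$. Then
$\tilde R=\tilde\Gamma D_\infty D_0U$ is an open subgroup of~$\tilde M$,
in which $\tilde\Gamma$ is cocompact. By Lemma~\ref{lifting}(2), its
image in $M$ is open. This image contains~$\Gamma$, so it has finite
index. Let $R$ be the image of $\tilde R$ under the proper map
$G\times B\times H\to G\times H$, and let
$R_1=\tilde R\cap(G\times\{e\}\times H)$. These groups, together with
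$\Phi|_{G\times G}$, have the required properties.
\end{proof}

\begin{cor} \label{derived}
If $\Gamma$ is an arithmetic lattice in~$G$, then $[\Gamma,\Gamma]$ is a
lattice in~$D$. Hence $\Gamma D$ is closed, and $\Gamma D/D$ is a lattice
in $G/D$.
\end{cor}

\begin{proof}
We may assume $\Gamma\subset\Gamma_0$. Lemma~\ref{cocompact}, applied to
the commutator map, shows that $\Gamma_0\cap D$ is a lattice in~$D$. So
it suffices to show that $[\Gamma,\Gamma]$ has finite index in
$\Gamma\cap D$.

An abelian group of finite exponent is a direct sum of cyclic groups
\cite[Thm.~6]{Kaplansky}, so $\Gamma/[\Gamma,\Gamma]$ embeds in a
countable direct sum of copies of $\integer/p^n\integer$. The units
$1+T^iX$ ($i\ge0$) of the ring $A[X]/(X^{p^{n-1}+1})$ generate such a
direct sum. Thus, there is a homomorphism $\rho\colon\Gamma\to\GL(N,A)$
with kernel $[\Gamma,\Gamma]$. Let $R$ be the hull given by
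Theorem~\ref{hull}, with $L=F$. Since $H$ is abelian,
Corollary~\ref{containsD} shows that the closure of $[R,R]$ is
$D\times\{e\}$. Hence $\{e\}\times\rho(\Gamma\cap D)$ lies in the compact
kernel of $\pi|_R$. It is also discrete, so it is finite.
\end{proof}

\section{Arithmetic subgroups of contractible groups and Lazard groups}
\label{ExactSection}

\begin{proof}[{\bf Proof of Theorem~\ref{exact}}]
Let $\lambda$ be a virtual automorphism of~$\Gamma$. By
Proposition~\ref{extendhom} below, both $\lambda$ and $\lambda^{-1}$
virtually extend to continuous homomorphisms. Then
Proposition~\ref{makeiso} provides a virtual automorphism of~$G$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{examples}}]
The unipotent radical of a parabolic $k$-subgroup is split, and
conjugation by a suitable $k$-cocharacter acts on it with positive
weights \cite[\S\S2.1--2.2]{CGP}. For $G_2$, take
$\delta_s(y,z)=(sy,s^{r+1}z)$.
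\end{proof}

\begin{prop} \label{extendhom}
Assume $G$ is contractible or is a Lazard group. Then every virtual
automorphism $\lambda$ of an arithmetic lattice in~$G$ virtually extends
to a continuous homomorphism $\Lambda\colon G'\to G$, where $G'$ is open
and of finite index in~$G$. If $G$ is contractible, we may arrange that
$\Lambda([x,y])$ is a twisted polynomial on $G\times G$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{hull}, with $L=F$, to the restriction of $\lambda$ to
a suitable arithmetic lattice~$\Gamma$. By Lemma~\ref{unique}, the kernel
$C$ of $\pi|_R$ is central. By Corollary~\ref{containsD}, the
finite-index, open subgroup $R_1C$ of~$R$ contains $\Psi(G\times G)$.
Replacing $R$ with $R_1C$, and shrinking~$\Gamma$, we may therefore
assume
$$[z,z']=\Psi\bigl(\pi(z),\pi(z')\bigr)\qquad\text{for all $z,z'\in R$.}$$
If $w=\prod[a_i,b_i]$ is a product of commutators in the free group on
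two letters, then
$$\Psi_w(x,y)=\prod\Psi\bigl(a_i(x,y),b_i(x,y)\bigr)$$
is a twisted polynomial $G\times G\to R$, with $\pi(\Psi_w(x,y))=w(x,y)$.

Let $\tilde D$ be the closure of $\langle\Psi(G\times G)\rangle$ if $G$
is contractible, and the closure of $[R,R]$ otherwise. In either case,
$[R,R]\subset\tilde D\subset R$. By Corollary~\ref{containsD} and
properness, we have $\pi(\tilde D)=D$.

\step{1}{The map $\pi\colon\tilde D\to D$ has a continuous
inverse~$\sigma$. If $G$ is contractible and $x\in D$, then
$s\mapsto\sigma(\delta_s(x))$ is a twisted polynomial on~$F$.}
Suppose $G$ is contractible. Any $z\in\tilde D$ is a limit of finite
products $z_j=\prod_i\Psi(x_{ij},y_{ij})$. For $s\in F$, put
$$z_j(s)=\prod_i\Psi\bigl(\delta_s(x_{ij}),\delta_s(y_{ij})\bigr).$$
There exist $\iota\colon F\to E$ and~$d$, independent of $i$ and~$j$,
such that the entries of each factor are polynomials of degree $\le d$ in
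$\iota(s)$. The factors are unitriangular matrices of a fixed size~$N$,
so the entries of the product have degree $\le Nd$, regardless of the
number of factors. Thus, all of the maps $z_j(\cdot)$ lie in a single
finite-dimensional space of twisted polynomials.

We have $\pi(z_j(s))=\delta_s(\pi(z_j))$, so, by properness, the sequence
$z_j(s)$ is bounded for each~$s$. Hence a subsequence converges pointwise
to a twisted polynomial $z(\cdot)\colon F\to\tilde D$, with
$$z(0)=e,\qquad z(1)=z,\qquad\pi(z(s))=\delta_s(\pi(z)).$$
If $\pi(z)=e$, then $z(\cdot)$ has values in the compact group~$C$, so it
is constant by Lemma~\ref{basic}(3), and $z=e$. Thus the proper map
$\pi|_{\tilde D}$ is injective, and both assertions follow.

Otherwise, $G$ is a Lazard group, and we use the Lazard correspondence
\cite[Ch.~10]{Khukhro}. It says that the subgroup $R$ of $G\times G$ is a
Lie subring, that $[R,R]$ is additively generated by Lie brackets of
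elements of~$R$, and that the Lie bracket is given by a product~$w$ of
commutators. So any $z\in\tilde D$ is a limit of sums
$z_j=\sum_i\Psi_w(x_{ij},y_{ij})$. The maps
$$z_j(s)=\sum_i\Psi_w(sx_{ij},sy_{ij}),$$
where sums and scalar multiples are taken in the Lie algebra, have values
in~$R$, lie in a single finite-dimensional space of twisted polynomials,
and satisfy $\pi(z_j(s))=s^2\pi(z_j)$. As before, $\pi(z)=e$ implies
$z=e$.

\medskip
For $\gamma\in[\Gamma,\Gamma]$, we have
$\sigma(\gamma)=(\gamma,\lambda(\gamma))$. By Corollary~\ref{derived},
$(\Gamma\cap D)/[\Gamma,\Gamma]$ is a finite subgroup of the residually
finite group $\Gamma/[\Gamma,\Gamma]$. So, after shrinking $\Gamma$
again, we may assume
\begin{equation} \label{agree}
\sigma(\gamma)=\bigl(\gamma,\lambda(\gamma)\bigr)
\qquad\text{for all $\gamma\in\Gamma\cap D$.}
\end{equation}
The group $R^+=R\,(\{e\}\times Z(G))$ is closed, because $\pi|_R$ is
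proper. Consider the abelian groups $\tilde Q=R^+/\tilde D$ and
$Q=\pi(R)/D$. We write $Q[m]$ for the subgroup of elements whose order
divides~$m$.

\step{2}{For each power $m$ of~$p$, the map $\tilde Q[m]\to Q[m]$ is
open.}
It suffices to show that the image is open. This is obvious for a Lazard
group, which has exponent~$p$, so assume $G$ is contractible. Let
$$M=\{\,x\in G\mid x^m\in D\,\}.$$
This is a closed subgroup, and $\delta_s(M)\subset M$ for all~$s$. The
homomorphism $x\mapsto x^mD$ has kernel~$M$, and maps $\Gamma$ onto a
discrete subgroup of $G/D$. So $\Gamma M$ is closed, and therefore
$\Gamma\cap M$ is a lattice in~$M$.

For $x\in M$, put $\theta(x)=\sigma(x^m)$. Let $\cB$ be the smallest
algebra of functions on~$M$ that contains the entries of~$\theta$ and the
restrictions of all twisted polynomials on~$G$, and is closed under
taking components. We check the hypotheses of Lemma~\ref{lifting}. The
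word $w=y^{-m}x^{-m}(xy)^m$ is a product of commutators, and
$$\theta(xy)=\theta(x)\,\theta(y)\,\Psi_w(x,y).$$
So condition~(a) holds for the generators of~$\cB$. It is preserved by
sums, products, and components, so it holds throughout~$\cB$. In the same
way, Step~1 and Lemma~\ref{basic}(1) show that $s\mapsto f(\delta_s(x))$
is a twisted polynomial, for all $f\in\cB$ and $x\in M$. If $f$ is
bounded, this implies $f(x)=f(e)$, so (c) holds.

Let $\tilde M\subset M\times G$ be the group obtained from
$\lambda|_{\Gamma\cap M}$. For every $(x,h)\in\tilde M$ and
$\gamma\in\Gamma$, we have
$$(x,h)^m=\theta(x)\qquad\text{and}\qquad
[h,\lambda(\gamma)]=\Phi(x,\gamma),$$
because these equations hold on the graph (the first by~\eqref{agree}).
Suppose, in addition, that $(x,h')\in R$. Then
$[h',\lambda(\gamma)]=[h,\lambda(\gamma)]$ for all~$\gamma$, so
$h^{-1}h'$ centralizes a lattice. Its conjugacy class is therefore
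bounded, so it is central. Thus $(x,h)$ belongs to~$R^+$, and its $m$th
power is in~$\tilde D$. Since $\pi(\tilde M)$ is open in~$M$, and
$Q[m]=(M\cap\pi(R))/D$, the image of $\tilde Q[m]$ is open.

\step{3}{Completion of the proof.}
As in the abelian case \cite[Prop.~1.6]{LW}, we define the extension
separately on the lattice and on a compact, open subgroup $U$ of~$Q$ that
meets $\Gamma D/D$ trivially. By duality, $U$ is a countable direct
product of finite cyclic groups $\langle u_i\rangle$. By Step~2, after
discarding finitely many factors, we may lift each $u_i$ to an element
$\tilde u_i\in\tilde Q$ of the same order, in such a way that
$\tilde u_i\to e$. These lifts define a continuous homomorphic section
$U\to\tilde Q$.

Let $R_0\subset R^+$ be the inverse image of the subgroup of $\tilde Q$
generated by the image of this section and the image of
$\gr(\lambda|_\Gamma)$. By Step~1 and~\eqref{agree}, $\pi$ is injective
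on~$R_0$. The group $G'=\pi(R_0)$ is open and contains~$\Gamma$. So $R_0$
is the graph of a homomorphism $\Lambda\colon G'\to G$ that extends
$\lambda|_\Gamma$. Over the inverse image of $U$ in~$G$, this graph is
closed, so $\Lambda$ is continuous. Finally, if $G$ is contractible, then
$\Psi(x,y)\in\tilde D\subset R_0$, so $\Lambda([x,y])=\Phi(x,y)$.
\end{proof}

The homomorphism $\Lambda$ may have an infinite kernel. To correct this,
we split off a compact, abelian direct factor, in the spirit of the
theorem of Adney and Yen on central automorphisms \cite{AdneyYen}. The
nilpotence argument below is a special case of the Harada--Sai Lemma
\cite{HaradaSai}.

\begin{lem} \label{abelian}
Let $\epsilon\colon Z\to P$ be a continuous homomorphism of compact,
abelian groups of exponent dividing~$p^n$. There are decompositions
$Z=C\times Z_1$ and $P=\epsilon(C)\times P_1$, such that
\begin{itemize}
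\item $\epsilon$ is injective on~$C$, and $\epsilon(Z_1)\subset P_1$; and
\item $\epsilon\circ\zeta$ is nilpotent, for every continuous
homomorphism $\zeta\colon P_1\to Z_1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta\colon X\to Y$ be the Pontryagin dual of~$\epsilon$. By Zorn's
Lemma, there is a maximal subgroup $X_0$ of~$X$ that $\eta$ maps
injectively onto a pure subgroup of~$Y$. A pure subgroup of finite
exponent is a direct summand \cite[Thm.~7]{Kaplansky}, so
$Y=\eta(X_0)\oplus Y_1$ and $X=X_0\oplus X_1$, with
$X_1=\eta^{-1}(Y_1)$. Take the dual decompositions of $Z$ and~$P$.

It remains to show that $\kappa\circ\eta$ is nilpotent on~$X_1$, for each
homomorphism $\kappa\colon Y_1\to X_1$. Write $X_1$ as a direct sum of
nonzero cyclic groups, and $\kappa\circ\eta$ as a matrix of maps between
them. No entry is an isomorphism, for otherwise $\eta$ would embed one of
these cyclic groups as a summand of~$Y_1$, contradicting the maximality
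of~$X_0$. To a nonzero element of a cyclic $p$-group that has order $p^b$
and is $p^a$ times a generator, assign the number $a-b$. This lies
between $-n$ and~$n$. A homomorphism of cyclic $p$-groups that is not an
isomorphism either kills the element or strictly increases this number.
So every composition of $2n+1$ entries is zero.
\end{proof}

\begin{prop} \label{makeiso}
Let $(G,\Gamma)$ be any split arithmetic pair, and let $\lambda$ be a
virtual automorphism of~$\Gamma$. Suppose each of $\lambda$ and
$\lambda^{-1}$ virtually extends to a continuous homomorphism from a
finite-index, open subgroup of $G$ into~$G$. Then $\lambda$ virtually
extends to a virtual automorphism of~$G$.
\end{prop}

\begin{proof}
By Corollary~\ref{derived}, $P=G/\Gamma D$ is a compact, abelian group.
Let $\epsilon\colon G\to P$ be the natural map, and apply
Lemma~\ref{abelian} to its restriction to a compact, open subgroup $Z$ of
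$Z(G)$. Then $G=C\times G^\flat$, where $G^\flat=\epsilon^{-1}(P_1)$
contains $\Gamma D$, and $Z_1=Z\cap G^\flat$. Restrict the given
homomorphisms to~$G^\flat$, and compose them with the projection
to~$G^\flat$. We obtain homomorphisms $\Lambda$ and $\Lambda'$ from
finite-index, open subgroups of $G^\flat$ into~$G^\flat$ that virtually
extend $\lambda$ and~$\lambda^{-1}$.

The composition $\Lambda'\Lambda$ is defined on a finite-index, open
subgroup $M$ of~$G^\flat$, and is the identity on a finite-index subgroup
$\Gamma'$ of~$\Gamma$. By Lemma~\ref{unique}, we have
$\Lambda'\Lambda(x)=x\,\zeta(x)$, for a continuous homomorphism
$\zeta\colon M\to Z(G)\cap G^\flat$. Corollary~\ref{containsD}, applied
to $C\times M$, shows that $\zeta$ is trivial on~$D$. So $\zeta$ factors
through the profinite group $M/\Gamma'D$, which maps to $P_1$ with finite
kernel and open image. Hence, after shrinking~$M$, we may write
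$\zeta=\zeta_1\circ\epsilon$, where $\zeta_1$ is a continuous
homomorphism from an open subgroup of $P_1$ into~$Z_1$. Because $P_1$ is
a product of finite cyclic groups, we may shrink $M$ further, so that
this open subgroup is a direct factor. Then $\zeta_1$ extends to all
of~$P_1$.

By Lemma~\ref{abelian}, $\zeta_1\circ\epsilon$ is a nilpotent
endomorphism of~$G^\flat$. Its image is central, so
$x\mapsto x\,\zeta_1(\epsilon(x))$ is an automorphism of~$G^\flat$, whose
inverse is given by a finite geometric series. Therefore $\Lambda$ is
injective on~$M$. In the same way, $\Lambda\Lambda'$ agrees with an
automorphism of $G^\flat$ on a finite-index, open subgroup, which we may
take inside $(\Lambda')^{-1}(M)$. So $\Lambda(M)$ is open and of finite
index in~$G^\flat$. Thus $\Id_C\times\Lambda|_M$ is the desired virtual
automorphism.
\end{proof}

\section{Arithmetic subgroups of $G_2$} \label{G2Section}

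In this section, $F$ and $F^-$ are as in Definition~\ref{G2defn}, and
$T=t^{-1}$. To apply the preceding results, we regard $F$ as a vector
space over $\F_p((t))$.

\begin{proof}[{\bf Proof of Theorem~\ref{autG2}}]
The commutator of $(x,z)$ and $(y,z')$ is $(0,b(x,y))$, where
$b(x,y)=x^ry-xy^r$. Since
$$b(T^rx,y)-b(x,Ty)=(T^{r^2}-T)\,x^ry,$$
we have $[G_2,G_2]=\{0\}\times F=Z(G_2)$. Let $\Lambda$ be given by
Proposition~\ref{extendhom}. By Corollary~\ref{containsD}, its domain is
$V\times F$, for a finite-index, open subgroup $V$ of~$F$, and it maps
the center into itself. So it induces continuous, additive maps
$f\colon V\to F$ and $h\colon F\to F$. The biadditive map
$\beta=h\circ b$ is a twisted polynomial on $F\times F$, and
\begin{equation} \label{beta}
\beta(x,y)=f(x)^rf(y)-f(x)f(y)^r
\end{equation}
for $x,y\in V$.

\step{1}{The map $f$ extends to an additive twisted polynomial on~$F$,
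and \eqref{beta} holds on $F\times F$.}
Because $f(V)$ is infinite, there exist $y_1,y_2\in V$ with
$b(f(y_1),f(y_2))\neq0$. Solving the two equations \eqref{beta} with
$y=y_1,y_2$ expresses $f(x)$ as a linear combination of $\beta(x,y_1)$
and $\beta(x,y_2)$. This gives the extension. An additive twisted
polynomial that vanishes on~$V$ has finite image, so it is zero by
Lemma~\ref{basic}(3). Apply this, in each variable in turn, to the
difference of the two sides of~\eqref{beta}.

\step{2}{We have $f=a\tau$, for some $a\in F^\times$ and some continuous
endomorphism $\tau$ of the field~$F$.}
Let $\bar F$ be an algebraic closure of~$F$. On the space of additive
maps $F\to\bar F$, define commuting operators $X_cg(x)=g(cx)$, for
$c\in F$, and write $X=X_T$. For each~$c$, the operator
$$(X^r\otimes1-1\otimes X)\,(X_c\otimes1-1\otimes X_c^r)$$
annihilates~$b$, because the first factor annihilates $xy^r$ and the
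second annihilates $x^ry$. Since $h$ is additive, it also annihilates
$\beta=f^r\otimes f-f\otimes f^r$.

By Lemma~\ref{basic}(2), $f$ is a finite sum $\sum f_\theta$ of nonzero
generalized eigenvectors of~$X$, with distinct eigenvalues~$\theta$, all
satisfying $|\theta|>1$. The function $f_\theta^r$ is a generalized
eigenvector with eigenvalue~$\theta^r$. Among the eigenvalues that occur
in~$f$, let $\theta$ have the largest absolute value, and let $\theta'$
be arbitrary. Since $\theta^r$ does not occur in~$f$, the projection of
$\beta$ to the generalized $(\theta^r,\theta')$-eigenspace is
$f_\theta^r\otimes f_{\theta'}$. The operator $X^r\otimes1-1\otimes X$ is
invertible there, because $\theta^{r^2}\neq\theta'$. Hence
$$(X_c\otimes1-1\otimes X_c^r)\,(f_\theta^r\otimes f_{\theta'})=0.$$
Taking $c=T$ gives $\theta^r=(\theta')^r$, so $\theta'=\theta$. Thus
$f=f_\theta$, and the last display becomes
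$$f(cx)^rf(y)=f(x)^rf(c^ry).$$
Fixing $y$ with $f(y)\neq0$, we see that $f(cx)=\tau(c)f(x)$, for some
$\tau(c)$ that does not depend on~$x$. So $a=f(1)$ is nonzero, and
$\tau=a^{-1}f$ is both additive and multiplicative.

\step{3}{Completion of the proof.}
There is a finite-index subgroup $V_1$ of~$F^-$ with $f(V_1)\subset F^-$.
For $c\in F^-$, choose a nonzero $v\in V_1$ with $cv\in V_1$. Then
$\tau(c)=f(cv)/f(v)\in\F_q(t)$. It follows that $a=f(v)/\tau(v)$ is also
in $\F_q(t)$. The subring $\tau(F^-)$ of $\F_q(t)$ is covered by finitely
many cosets of $a^{-1}F^-$, so its elements have a common denominator.
Hence $\tau(F^-)\subset F^-$.

Let $f'=a'\tau'$ be obtained in the same way from $\lambda^{-1}$. Then
$f'f$ and $ff'$ are the identity on a finite-index subgroup of~$F^-$.
Taking ratios as above, we see that $\tau$ and $\tau'$ are inverse to
each other on $F^-$, and hence on~$F$. So $\phi_{\tau,a}$ is a standard
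automorphism. On a finite-index subgroup $\Gamma'$ of~$\Gamma$, it takes
values in~$\Gamma$, and agrees with $\lambda$ modulo $Z(G_2)$. Put
$\zeta(\gamma)=\phi_{\tau,a}(\gamma)^{-1}\lambda(\gamma)$.
\end{proof}

\section{Arithmetic subgroups that are not automorphism rigid}
\label{ExampleSection}

We return to $A=\F_p[T]$ and $F=\F_p((T^{-1}))$. Both examples use a
well-known nonsplit form of the additive group (cf.\
\cite[App.~B]{CGP}).

\begin{notation}
Let $\phi(u,v)=u^p-u+Tv^p$, and let $W$ be the kernel of $\phi$ in~$F^2$.
\end{notation}

Since $|u^p+Tv^p|=\max\{|u|^p,|T||v|^p\}$, every element of $W$ satisfies
$|u|\le1$ and $|v|<1$. So $W$ is compact, and meets $(TA)^2$ trivially.
By Hensel's Lemma, every $v$ with $|v|<1$ occurs, so $W$ is infinite. An
element of $W$ is determined by its coordinate~$u$.

\begin{proof}[{\bf Proof of Proposition~\ref{sharp}}]
(1) Define split groups $\tilde G=F^3$ and $G=F^2$ by
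\begin{align*}
(x,u,v)(x',u',v')&=(x+x',\ u+u'+x^px',\ v+v'+x^{p^2}x'),\\
(x,z)(x',z')&=\bigl(x+x',\ z+z'+\phi(x^px',x^{p^2}x')\bigr).
\end{align*}
The map $\psi(x,u,v)=(x,\phi(u,v))$ is a homomorphism from $\tilde G$
to~$G$, with kernel $\{0\}\times W$. It is injective on the lattice
$\tilde\Gamma=(TA)^3$. Let $Y$ be an $\F_p$-complement to $\phi(TA,TA)$
in~$A$, regarded as a central subgroup of~$G$. Then
$\Gamma=\psi(\tilde\Gamma)\times Y$ is the arithmetic lattice
$TA\times A$. The automorphism
$$\xi(x,u,v)=(Tx,\ T^{p+1}u,\ T^{p^2+1}v)$$
maps $\tilde\Gamma$ onto a finite-index subgroup of itself. So the
formula $\lambda(\psi(\gamma)\,y)=\psi(\xi(\gamma))\,y$, for
$\gamma\in\tilde\Gamma$ and $y\in Y$, defines a virtual automorphism
of~$\Gamma$.

We claim that $[\tilde G,\tilde G]=\{0\}\times F^2$. The commutator map
is given by
$$b(x,y)=(x^py-xy^p,\ x^{p^2}y-xy^{p^2}).$$
Let $X_1$ and $X_2$ be the operators that multiply the arguments $x$
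and~$y$, respectively, by~$T$. Each of
$$X_1-X_2^p,\qquad X_1^p-X_2,\qquad X_1-X_2^{p^2},\qquad X_1^{p^2}-X_2$$
annihilates a different one of the four monomials in~$b$, and multiplies
the other three by nonzero constants. Applying three of them at a time,
we find that the commutator subgroup contains all values of
$(0,cx^py,0)$ and of $(0,0,c'x^{p^2}y)$, for some $c,c'\neq0$. This
proves the claim.

Now let $C$ be a compact central subgroup of~$G$, let $G'$ be open and of
finite index in~$G$, and suppose $\Lambda\colon G'\to G/C$ is a
continuous homomorphism that virtually extends $\lambda$ modulo~$C$. Put
$M=\psi^{-1}(G')$. The graph of $\psi\xi|_M$ and the group
$$\{\,(g,h)\in M\times G\mid hC=\Lambda(\psi(g))\,\}$$
are both hulls of the restriction of $\psi\xi$ to a finite-index subgroup
of~$\tilde\Gamma$. The image of that subgroup is cocompact modulo $Z(G)$.
By Lemma~\ref{unique}, the homomorphisms $\Lambda\psi$ and $\psi\xi$
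agree modulo $Z(G)$. So they agree modulo~$C$ on the closure of $[M,M]$,
which contains $\{0\}\times W$, by the claim and
Corollary~\ref{containsD}. Therefore $C$ contains
$\psi\xi(\{0\}\times W)$. For $(u,v)\in W$, we have $Tv^p=u-u^p$, so
$$\psi\xi(0,u,v)=
\bigl(0,\ (T^{p^2+p}-T^{p^3+p})\,u^p+(T^{p^3+p}-T^{p+1})\,u\bigr).$$
This takes infinitely many values, so $C$ is infinite.

(2) Let $G=W\ltimes F^2$, where $(u,v)\in W$ acts by
$(y,z)\mapsto(y,z+uy)$. This is the group of $F$-points of a smooth,
connected, three-dimensional unipotent $\F_p(T)$-group. Because $W$ is
compact, the subgroup $\Gamma=A^2$ of $F^2$ is an arithmetic lattice
in~$G$. Let $\lambda(y,z)=(z,y)$.

Suppose $\lambda$ virtually extends to an isomorphism $G'/C'\to G''/C''$,
where $G'$ and $G''$ are open and of finite index, and $C'$ and $C''$ are
compact and normal. The elements $(0,a)$ are central in~$G$. Hence
$(a,0)$ is central in $G''/C''$, for all $a$ in a finite-index subgroup
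of~$A$. Choose $(u,v)\in W\cap G''$ with $u\neq0$. Its commutator with
$(a,0)$ is $(0,ua)$, so $C''$ is unbounded, which is impossible.
\end{proof}

\end{document}
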